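\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Qcal}{\mathcal Q}

\title{A grid theorem for local graph-decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph has a graph-decomposition of locality $r$ and width at most $k$ if all its balls of radius $2^{O(k)}r$ have tree-width at most $k$. We also prove that, from width three on, obstructions of bounded diameter cannot characterise the existence of such a decomposition without a loss in the locality.
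\end{abstract}

\section{Introduction}

Carmesin \cite{wheel} proved that a graph has a graph-decomposition of locality $r$ and width at most two exactly when it contains no $r$-bounded subdivision of a wheel. He asked for a characterisation of bounded width in the spirit of the grid theorem, with shallow obstructions, and proposed width three as a further case to study.

Our main result treats all widths. Let $c(k)=2(k+1)25^{k+2}$.

\begin{thm}\label{main}
Let $G$ be a finite graph and let $k,r\geq 1$ be integers.
\begin{enumerate}
\item If all balls of $G$ of radius $c(k)\,r$ have tree-width at most $k$, then $G$ has a graph-decomposition of locality $r$ and width at most $k$.
\item If $G$ has such a decomposition, then all its balls of radius less than $r/2$ have tree-width at most $k$.
\end{enumerate}
\end{thm}

Part 1 is the substance; part 2 is easy. The width is the same in both parts, and the radii differ by a factor that depends neither on $r$ nor on $G$. Tree-width is polynomially bounded in the size of a largest grid minor \cite{CC}, so we obtain the following answer to Carmesin's question.

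\begin{cor}\label{grid}
There is a polynomial $f$ such that for all $n$ and $r$, every finite graph satisfies at least one of the following.
\begin{enumerate}
\item Some ball of radius $2^{f(n)}r$ has the $n\times n$ grid as a minor.
\item There is a graph-decomposition of locality $r$ and width at most $f(n)$.
\end{enumerate}
Conversely, an $n\times n$ grid minor in a ball of radius less than $r/2$ forces every graph-decomposition of locality $r$ to have width at least $n$.
\end{cor}

Carmesin's theorem has the same $r$ on both sides, and for $k=2$ it is sharper than Theorem~\ref{main}. One would like such a statement for every width. Our second result shows that none exists.

\begin{thm}\label{negative}
For all integers $r\geq 8$ and $n\geq 1$ there is a finite graph $G$ such that
\begin{enumerate}
\item every ball of $G$ of radius $n$ has a graph-decomposition of locality $r$ and width at most three;
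\item every graph-decomposition of $G$ of locality $r$ has width more than $n$.
\end{enumerate}
\end{thm}

Indeed, fix $r\geq 8$, and let $\Fcal$ be any class of graphs of bounded diameter whose members have no graph-decomposition of locality $r$ and width at most three. For large $n$ the graphs of Theorem~\ref{negative} have no subgraph in $\Fcal$. Hence excluding $\Fcal$ does not bound the width at locality $r$ at all. So two is the largest width that can be characterised, for all $r$, by excluded subgraphs of diameter bounded in terms of $r$.

\medskip
{\bf Related results.}
The theorem of \cite{wheel} rests on the theory of local 2-separators \cite{loc2}. Diestel, Jacobs, Knappe and Kurkofka \cite{DJKK} obtain graph-decompositions by folding invariant tree-decompositions of local covers; we use their covers and their folding. Jacobs, Knappe and Kurkofka \cite{JKK} develop local separations of higher order. Abrishami and Knappe \cite{AK} show that locally chordal graphs have locally acyclic decompositions into cliques. They also introduce several local width parameters and ask for which classes these are bounded. To our knowledge, no earlier result derives a decomposition of bounded width from a bound larger than two on the tree-width of balls.

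The shifting of bags in Section~\ref{sec:red} adapts Bellenbaum and Diestel's proof \cite{BD} of Thomas's theorem on lean tree-decompositions. The uncrossing in Section~\ref{sec:anch} is of the kind used for trees of tangles \cite{GM10}.

The Riemannian analogue of our question concerns Urysohn width; see Balitskiy and Berdnikov \cite{BB}. The idea behind Theorem~\ref{negative} is to divide a triply periodic surface by a group that exchanges its two sides. It appears in that setting in the work of Alpert, Balitskiy and Guth \cite{ABG}; see also \cite[Example 1.1]{ABP}. What is new in our example is a triangulation in which both sides have width three.

\section{Local decompositions}\label{sec:def}

Components can be treated separately, so let $G$ be a finite connected simple graph with at least one edge. All edges have length one. For a vertex set $U$ of a graph $X$, let $N_\rho(U)$ be the set of vertices at distance at most $\rho$ from $U$. The \emph{ball} $B_\rho(v)$ is the subgraph induced on $N_\rho(v)$. Diameters of vertex sets are measured in $X$.

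A \emph{graph-decomposition} $\Hcal$ of $X$, or just \emph{decomposition}, consists of a graph $H$, possibly with parallel edges, and a finite subtree $H_v\se H$ for every vertex $v$ of $X$, such that $H_v$ and $H_w$ share a node whenever $vw$ is an edge. The \emph{bag} of a node $h$ is $\{v: h\in H_v\}$, and the \emph{adhesion set} of an edge $e$ of $H$ is $\{v: e\in H_v\}$. The \emph{width} is the largest size of a bag minus one. Subdividing every edge of $H$ gives the bipartite format of \cite{loc2}.

Write $H_U=\bigcup_{v\in U}H_v$. This graph is connected if $U$ is connected. We say that $\Hcal$ has \emph{locality $r$} if $H_{V(C)}$ is a tree for every cycle $C$ of length at most $r$. We call $\Hcal$ \emph{$\rho$-treelike} if $H_U$ is a tree for every connected set $U$ of diameter at most $\rho$. An $r$-treelike decomposition has locality $r$.

Choose a node $h(vw)\in H_v\cap H_w$ for every edge $vw$. The \emph{trace} of a closed walk in $X$ is the closed walk in $H$ that, for any two consecutive edges $uv$ and $vw$, goes from $h(uv)$ to $h(vw)$ along the path in $H_v$. Locality $r$ implies:
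\begin{itemize}
\item[$(*)$] the trace of any cycle of length at most $r$ uses every edge of $H$ an even number of times.
\end{itemize}
In \cite{loc2} locality is expressed by a parity condition of this kind. The difference does not matter for Theorem~\ref{main}(1) and Theorem~\ref{negative}: in the former we construct an $r$-treelike decomposition, and the lower bound in the latter uses only $(*)$.

\begin{lem}\label{easy}
Let $G$ have a decomposition of locality $r$ and width at most $k$. Let $B$ be a connected subgraph that becomes simply connected when discs are glued onto its cycles of length at most $r$. Then $B$ has tree-width at most $k$.
\end{lem}

\begin{proof}
The traces of cycles of length at most $r$ are null-homotopic in $H$, and hence so are the traces of all closed walks in $B$. Thus the trees $H_v$ with $v\in B$ can be lifted to the universal cover of $H$ so that, for every edge $vw$ of $B$, the lifts of $H_v$ and $H_w$ share a node over $h(vw)$. This is a tree-decomposition of $B$, and each of its bags is contained in an original bag.
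\end{proof}

In a ball of radius $\rho$, the fundamental cycles of a breadth-first search tree have length at most $2\rho+1$. So Lemma~\ref{easy} proves Theorem~\ref{main}(2).

\begin{eg}\label{linear}
By Lemma~\ref{easy}, every decomposition of the $n\times n$ grid of locality $4$ has width at least $n$. Its balls of radius $\rho$ have tree-width at most $2\rho+1$. Hence any function $c$ for which Theorem~\ref{main} holds grows at least linearly.
\end{eg}

Suppose that some pairs of vertices of $X$, including all adjacent pairs, are declared \emph{close}. The \emph{clusters} of a vertex set are the components of the closeness relation restricted to that set. To \emph{split} $\Hcal$, replace each node $h$ by nodes $(h,C)$, one for every cluster $C$ of its bag. Replace each edge $e$ by edges $(e,E)$, one for every cluster $E$ of its adhesion set; the ends of $(e,E)$ are given by the clusters that contain $E$. The new tree of $v$ consists of the copies of the nodes and edges of $H_v$ whose clusters contain $v$.

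\begin{obs}\label{split}
Splitting yields a decomposition whose bags are the clusters of the old bags. If the vertices of $U$ are pairwise close, then forgetting the clusters is an isomorphism from the new graph $H_U$ to the old one. \qed
\end{obs}

Glue a disc onto every cycle of $G$ of length at most $s$. The 1-skeleton $G_s$ of the universal cover of this complex is the \emph{$s$-local cover} of $G$. We need the following standard facts; see \cite[Section 4]{DJKK}.
\begin{itemize}
\item[(C1)] Distinct vertices of $G_s$ over the same vertex of $G$ have distance more than $s$. Balls of radius less than $s/2$ project isomorphically onto balls of $G$.
\item[(C2)] The cycles of length at most $s$ generate the binary cycle space of $G_s$.
\item[(C3)] The deck group acts freely and transitively on each fibre. For $s\leq s'$, the graph $G_s$ covers $G_{s'}$, compatibly with the deck groups.
\end{itemize}
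A decomposition of a cover is \emph{invariant} if the deck group acts on $H$ so that $\gamma H_v=H_{\gamma v}$ for all $\gamma$ and $v$.

\section{Reduction to anchored tree-decompositions}\label{sec:red}

In this section and the next we fix $k$ and $r$ and put
\[
K=k+1,\qquad u_j=25^jKr,\qquad R=50u_K=c(k)\,r.
\]
We assume that all balls of $G$ of radius $R$ have tree-width at most $k$. For $1\leq j\leq K$, let $X_j$ be the $20u_j$-local cover of $G$, and let $X_{K+1}=G$. So each $X_j$ covers $X_{j+1}$.

Let $S\se V$ be vertex sets of $X_j$. We say that $S$ is \emph{anchored in $V$} if $S$ is non-empty, has diameter at most $2u_j$, and there is a family $\Bcal$ of pairwise intersecting connected subsets of $V\cap N_{4u_j}(S)$ with the following property: for every set $Y$ of fewer than $|S|$ vertices, some member of $\Bcal$ avoids $Y$ and meets $S$. We call $\Bcal$ a \emph{witness}. Menger's theorem gives:

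\begin{obs}\label{menger}
If a vertex set $Z$ meets all members of $\Bcal$, then there are $|S|$ disjoint paths from $S$ to $Z$ inside $V\cap N_{4u_j}(S)$. Each of them contains exactly one vertex of $S$. \qed
\end{obs}

For an edge $qq'$ of the tree of a tree-decomposition, let $V_{q\to q'}$ be the union of the bags on the side of $q'$. A tree-decomposition of $X_j$ is \emph{anchored} if the adhesion set of every edge $qq'$ is anchored both in $V_{q\to q'}$ and in $V_{q'\to q}$. The following lemma is proved in Section~\ref{sec:anch}.

\begin{lem}\label{key}
There are invariant anchored tree-decompositions $\Qcal^j$ of $X_j$, for $1\leq j\leq K$, with the following property. For every walk $W$ in $G$ whose ends have distance at least $30u_K$ there is some $j$ such that no lift of $W$ to $X_j$ stays at distance less than $3u_j$ from a single bag of $\Qcal^j$.
\end{lem}

The index $j$ depends on $W$, and the separations of different $\Qcal^j$ may cross. We combine them by shifting, from the largest scale down to the smallest. This cuts $G$ into pieces of bounded diameter. The same shifts, applied to a tree-decomposition of a ball, decompose the pieces inside that ball without increasing the width.

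\subsection{Shifting}

Let $T$ be a finite tree. A decomposition $\Hcal^*$ is a \emph{$T$-refinement} of $\Hcal$ if
\begin{itemize}
\item $H^*$ arises from $H$ by blowing up each node $h$ to a copy $\{h\}\times T$ of $T$, with each edge $hh'$ becoming a single edge between the two copies, and
\item contracting these copies maps $H_v^*$ onto $H_v$, for every $v$.
\end{itemize}
An \emph{invariant} refinement is required to be invariant under the action $\gamma(h,t)=(\gamma h,t)$. Blowing up a tree gives a tree. Hence refinements of $\rho$-treelike decompositions are $\rho$-treelike.

\begin{lem}\label{shift}
Let $u=u_j$. Let $\Qcal$ be an invariant anchored tree-decomposition of $X_j$ with tree $Q$, and let $\Hcal$ be an invariant $13u$-treelike decomposition of $X_j$. Then $X_j$ has an invariant $u$-treelike decomposition $\Hcal'$ with node set $V(Q)\times V(H)$ such that the following holds.
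\begin{enumerate}
\item The bag of $(q,h)$ is contained in the bag of $q$, and it has an injection into the bag of $h$ that moves each vertex by at most $6u$.
\item For every invariant $T$-refinement $\Hcal^*$ of $\Hcal$ there is an invariant $T$-refinement of $\Hcal'$ in which the bag of $(q,h,t)$ has such an injection into the bag of $(h,t)$ in $\Hcal^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(q,q')$ be an oriented edge of $Q$, with adhesion set $S$ and with witness $\Bcal$ in $V_{q\to q'}$. The set $Z=N_{4u}(S)$ is connected and has diameter at most $10u$, so $H_Z$ is a tree. Its subtrees $H_\beta$ with $\beta\in\Bcal$ intersect pairwise. By the Helly property they have a common node $a(q,q')$, the \emph{anchor}; its bag meets all members of $\Bcal$. By (C1) the deck group acts freely on the oriented edges of $Q$, so we can choose witnesses and anchors equivariantly.

The graph $H'$ consists of a copy $\{q\}\times H$ for every node $q$ of $Q$ and, for every edge $qq'$ of $Q$, a \emph{link} from $(q,a(q,q'))$ to $(q',a(q',q))$.

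Let $v$ be a vertex and let $q\in Q_v$. If $qq'$ is an edge of $Q_v$, then $v\in S$ and so $Z\se N_{6u}(v)$. Thus we can define $H_v^q$ as the smallest subtree of the tree $H_{N_{6u}(v)}$ that contains $H_v$ and the anchors $a(q,q')$ for all edges $qq'$ of $Q_v$ at $q$. Let $H'_v$ consist of the trees $\{q\}\times H^q_v$ for $q\in Q_v$ and the links of the edges of $Q_v$. This is a tree. Adjacent vertices share a node of $Q$ and a node of $H$, hence a node of $H'$. So $\Hcal'$ is an invariant decomposition.

Let $U$ be connected of diameter at most $u$. Then $H_{N_{6u}(U)}$ is a tree. The connected graph $H'_U$ lies in the union of the copies of this tree and the links. That union is a forest, as $Q$ is a tree. So $\Hcal'$ is $u$-treelike.

To prove (1), fix $q$. For each neighbour $q'$, Observation~\ref{menger} gives disjoint paths in $V_{q\to q'}$ from all vertices of the adhesion set to the bag of $a(q,q')$. For a vertex $v$ in the bag of $q$, let $P_v$ consist of $v$ and the vertices of all these paths that start at $v$. Then $P_v$ is a connected subset of $N_{6u}(v)$. Apart from their first vertices, the paths for $q'$ lie in $V_{q\to q'}$ minus the bag of $q$, and these sets are disjoint for different $q'$. So the sets $P_v$ are pairwise disjoint.

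Now $H_{P_v}$ is a subtree of $H_{N_{6u}(v)}$ that contains $H_v$ and the relevant anchors. Therefore it contains $H_v^q$. Hence, if $v$ is in the bag of $(q,h)$, then some vertex of $P_v$ is in the bag of $h$. This gives the injection.

To prove (2), consider again an oriented edge $(q,q')$. In the blow-up of the tree $H_Z$, the subtrees $H^*_\beta$ with $\beta\in\Bcal$ and the subtree $\{a(q,q')\}\times T$ intersect pairwise. So we can choose the anchors for $\Hcal^*$ over those for $\Hcal$, again equivariantly. Apply the above construction to $\Hcal^*$ with these anchors. Contracting subtrees of a tree maps paths onto paths, so it maps $(H^*)^q_v$ onto $H^q_v$. Thus the result is a $T$-refinement of $\Hcal'$, and (1), applied to $\Hcal^*$, gives the injections.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{main}(1), assuming Lemma~\ref{key}]
Let $\Mcal^{K+1}$ be the decomposition of $G$ with a single node. For $j=K,\dots,1$, pull $\Mcal^{j+1}$ back to $X_j$, by giving each vertex the tree of its projection. The pull-back is invariant. It is $u_{j+1}$-treelike, since projecting does not increase diameters. Apply Lemma~\ref{shift} to it and to $\Qcal^j$, and call the result $\Mcal^j$. Put $\Mcal=\Mcal^1$ and $X=X_1$, and let $p\colon X\to G$ be the projection. Call two vertices of $X$ close if they have distance at most $r$.

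\begin{sublem}\label{bounded}
If $C$ is a cluster of a bag of $\Mcal$, then $p(C)$ has diameter less than $30u_K$.
\end{sublem}

\begin{proof}
Any two vertices of $C$ are joined by a walk that stays within distance $r$ of $C$. By repeated use of Lemma~\ref{shift}(1), for every $j$ the projection of this walk to $X_j$ stays within distance $r+6(u_1+\dots+u_{j-1})<3u_j$ of one bag of $\Qcal^j$. Now apply Lemma~\ref{key}.
\end{proof}

\begin{sublem}\label{refine}
For every vertex $x$ of $G$ there are a finite tree $T_x$ and an invariant $T_x$-refinement $\Mcal_x$ of $\Mcal$ with the following property. If $U\se V(X)$ has diameter at most $u_1$ and $p(U)\se N_{30u_K}(x)$, then each bag of $\Mcal_x$ contains at most $k+1$ vertices of $U$.
\end{sublem}

\begin{proof}
Take a tree-decomposition of $B_R(x)$ of width at most $k$, with tree $T_x$, and add the vertices outside the ball to all its bags. This is a $T_x$-refinement of $\Mcal^{K+1}$. Pulling back and applying Lemma~\ref{shift}(2) gives invariant $T_x$-refinements of $\Mcal^K,\dots,\Mcal^1$.

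Let $R_j=R-6(u_j+\dots+u_K)$, so $R_{K+1}=R$. We claim that in the refinement of $\Mcal^j$, each bag has at most $k+1$ vertices in any set $U$ of diameter at most $u_j$ that projects into $N_{R_j}(x)$. This is clear for $j=K+1$. For smaller $j$, the set $N_{6u_j}(U)$ has diameter at most $13u_j$, so by (C1) it projects injectively to $X_{j+1}$. Its image has diameter at most $u_{j+1}$ and projects into $N_{R_{j+1}}(x)$. So the injection of Lemma~\ref{shift}(2) reduces the claim for $j$ to the claim for $j+1$. Finally, $R_1\geq 30u_K$.
\end{proof}

Split $\Mcal$. For each resulting node $(m,C)$ choose a vertex $x(C)\in p(C)$, depending only on the set $p(C)$. Blow up $(m,C)$ to a copy of $T_{x(C)}$. Attach each edge $(e,E)$ at $(m,C)$ to that node of the copy at which the edge $e$ is attached to $\{m\}\times T_{x(C)}$ in $\Mcal_{x(C)}$. Call the resulting graph $D$.

For a vertex $v$, let $D_v$ consist of
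\begin{itemize}
\item the edges $(e,E)$ with $v\in E$, and
\item for every node $(m,C)$ with $v\in C$, the part of the tree of $v$ in $\Mcal_{x(C)}$ that lies in $\{m\}\times T_{x(C)}$, placed in the copy for $(m,C)$.
\end{itemize}
Each such part is the intersection of two subtrees of the blow-up of $M_v$. So it is a tree, and it contains the required ends of the edges. Hence $D_v$ is a tree.

Let $vw$ be an edge. Then $v$ and $w$ lie in a common cluster $C$ of the bag of some node $m$. In $\Mcal_{x(C)}$, the trees of $v$ and $w$ and the tree $\{m\}\times T_{x(C)}$ intersect pairwise, and they lie in the blow-up of the tree $M_v\cup M_w$. So they have a common node, and $D_v$ meets $D_w$.

Thus we have an invariant decomposition $\Dcal$ of $X$. It is $r$-treelike by Observation~\ref{split}, since blowing up nodes to trees creates no cycles. By Sublemmas~\ref{bounded} and~\ref{refine}, no bag of $\Dcal$ has $k+2$ vertices in a set of diameter at most $u_1$. A cluster with more than $k+1$ vertices would contain $k+2$ vertices forming a set of diameter at most $(k+1)r\leq u_1$. So splitting $\Dcal$ gives an invariant $r$-treelike decomposition $\Dcal'$ whose bags are non-empty, have at most $k+1$ vertices, and have diameter at most $kr$.

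It remains to fold $\Dcal'$. Let $U\se V(X)$ be connected of diameter at most $r$. A deck transformation that maps a node of $D'_U$ to a node of $D'_U$ moves some vertex by at most $(2k+1)r$. By (C1) it is the identity. So the deck group acts freely on $D'$, and $D'_U$ embeds in the quotient graph $H$. For a vertex $v$ of $G$, let $H_v$ be the image of $D'_{\hat v}$, where $\hat v$ is any lift of $v$. The bags of this decomposition of $G$ are the projections of those of $\Dcal'$, so its width is at most $k$. By (C1), every connected set of diameter at most $r$ in $G$ lifts to such a set in $X$. Hence the decomposition is $r$-treelike.
\end{proof}

\section{From local tree-width to anchored tree-decompositions}\label{sec:anch}

Here we prove Lemma~\ref{key}. In Subsection~\ref{sub:cuts} we show that every long walk is cut locally, for some $j$, by $j$ vertices at scale $u_j$. In Subsection~\ref{sub:anch} we show that for the least such $j$ the separators are anchored. In Subsection~\ref{sub:nest} we make them nested.

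\subsection{Cutting walks}\label{sub:cuts}

Let $W$ be a walk in $G$ and let $j\geq 1$. A \emph{$j$-cut} of $W$ consists of a vertex $y$, a set $Y\se N_{u_j}(y)$ of at most $j$ vertices, and a subwalk $W'$ of $W$ inside $N_{7u_j}(y)$, such that the ends of $W'$ have distance exactly $7u_j$ from $y$ and lie in different components of $B_{11u_j}(y)-Y$.

A \emph{grouping} of a finite vertex set $Y$ is a partition into classes $Y_i$, of sizes $n_i$ and with centres $y_i\in Y_i$, such that $Y_i\se N_{u_{n_i}}(y_i)$ and the sets $N_{11u_{n_i}}(y_i)$ are pairwise disjoint.

Groupings exist. Start with singletons. If the sets of two classes $Y_i$ and $Y_l$ meet, where $n_i\geq n_l$, merge the classes and keep the centre $y_i$. The merged class lies within distance $23u_{n_i}\leq u_{n_i+n_l}$ of $y_i$, so we can repeat this until the sets are disjoint.

We fix a grouping for every $Y$. The \emph{shadow} of $Y$ is the set of vertices at distance less than $7u_{n_i}$ from $y_i$ for some $i$. It contains $Y$. As $\sum_i u_{n_i}\leq u_{|Y|}$, we have:

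\begin{obs}\label{shadow}
The distance from any fixed vertex takes at most $14u_{|Y|}$ values on the shadow of $Y$. \qed
\end{obs}

\begin{lem}\label{reroute}
Suppose that $W$ has no $n$-cut with $n<j$. Let $X$ be $G$ or $X_j$, and let $P$ be a subwalk of a lift of $W$ to $X$. Let $Y\se V(X)$ be a finite set whose classes all have fewer than $j$ vertices, and suppose that the ends of $P$ are not in its shadow. Then these ends are joined by a path in $N_{18u_{j-1}}(P)\sm Y$.
\end{lem}

\begin{proof}
A maximal segment of $P$ in the shadow lies in the part of the shadow belonging to a single class $Y_i$. The vertices just before and just after the segment have distance exactly $7u_{n_i}$ from $y_i$. By (C1), the ball $B_{11u_{n_i}}(y_i)$ projects isomorphically onto a ball of $G$. As $W$ has no $n_i$-cut, the two vertices are joined in $B_{11u_{n_i}}(y_i)-Y_i$. This ball contains no other vertices of $Y$, and it lies within distance $18u_{n_i}$ of $P$. Replace each segment by such a path.
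\end{proof}

The next lemma is the only place in this section where tree-width is used.

\begin{lem}\label{exists}
If the ends of $W$ have distance at least $30u_K$, then $W$ has a $j$-cut for some $j\leq K$.
\end{lem}

\begin{proof}
Let $x$ be the first vertex of $W$, and let $P$ be the initial subwalk up to the first vertex at distance $30u_K$ from $x$. Let $Z$ consist of one vertex of $P$ at each distance $0,\dots,30u_K$ from $x$. Since $B_R(x)$ has tree-width at most $k$, it has a set $Y$ of at most $K$ vertices such that each component of $B_R(x)-Y$ contains at most half of $Z$ \cite[(2.6)]{GM2}.

By Observation~\ref{shadow}, more than half of $Z$ lies outside the shadow of $Y$. So two such vertices are in different components. If $W$ had no $j$-cut with $j\leq K$, then Lemma~\ref{reroute}, for $X=G$, would join them in $B_{48u_K}(x)-Y$. This is impossible, as $48u_K\leq R$.
\end{proof}

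\subsection{Anchoring}\label{sub:anch}

Fix $j\leq K$, and write $X=X_j$ and $u=u_j$. A \emph{separation} is a partition $\{A,\bar A\}$ of $E(X)$ into two non-empty \emph{sides}. Let $V(A)$ be the set of vertices incident with edges in $A$, and let $\partial A=V(A)\cap V(\bar A)$ be the \emph{separator}.

The separation is \emph{good} if $\partial A$ is anchored in both $V(A)$ and $V(\bar A)$. It \emph{divides} a walk if the walk has a vertex in $V(A)$ and a vertex in $V(\bar A)$ that both have distance at least $3u$ from $\partial A$.

\begin{lem}\label{good}
Suppose that $W$ has no $n$-cut with $n<j$. Then every separation $\{A,\bar A\}$ with $|\partial A|\leq j$ that divides a lift of $W$ is good.
\end{lem}

\begin{proof}
Let $S=\partial A$. The lift has a subwalk $P$ inside $N_{3u}(S)$ whose ends have distance exactly $3u$ from $S$ and lie on different sides. By symmetry it suffices to anchor $S$ in $V(A)$, and we let $P$ start in $V(A)$.

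If all classes of $S$ had fewer than $j$ vertices, then the ends of $P$ would be outside the shadow of $S$, and Lemma~\ref{reroute} would join them avoiding $S$. So $S$ is a single class of size $j$, and its diameter is at most $2u$.

Let $P_0$ be the maximal initial subwalk of $P$ that avoids $N_u(S)$. Then $N_u(P_0)\se V(A)\cap N_{4u}(S)$. The distance from the first vertex of $P_0$ takes at least $2u$ values on $P_0$, and $2u>28u_{j-1}$. By Observation~\ref{shadow}, the shadows of two sets of fewer than $j$ vertices never cover $P_0$.

Let $|Y|<j$. As $18u_{j-1}\leq u$, Lemma~\ref{reroute} shows that all vertices of $P_0$ outside the shadow of $Y$ lie in one component $\beta(Y)$ of the graph induced on $(V(A)\cap N_{4u}(S))\sm Y$. By the previous paragraph, the sets $\beta(Y)$ intersect pairwise.

The corresponding final subwalk of $P$ also has a vertex outside the shadow of $Y$. By Lemma~\ref{reroute}, some path in $N_{4u}(S)\sm Y$ leads from $\beta(Y)$ to this vertex. It stays in $V(A)$ until it meets $S$. So $\beta(Y)$ meets $S$, and the sets $\beta(Y)$ form a witness.
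\end{proof}

\begin{lem}\label{lift}
Given a $j$-cut $(y,Y,W')$, lift $B_{7u}(y)$ isomorphically to $X$, and let $\hat Y$ and $\hat W'$ be the lifts of $Y$ and $W'$ in this ball. Then $\hat Y$ separates the ends of $\hat W'$ in $X$.
\end{lem}

\begin{proof}
Let $L$ be the component of $B_{11u}(y)-Y$ that contains the first vertex of $W'$. Let $F$ be the set of edges of $X$ with one end in $\hat Y$ and the other end over $L$.

A cycle of length at most $20u$ that meets $\hat Y$ projects to a closed walk in $B_{11u}(y)$. By (C1), all its vertices over $Y$ are in $\hat Y$. So its edges in $F$ correspond to the steps at which the closed walk enters or leaves $L$, and their number is even. By (C2), all cycles meet $F$ evenly, so $F$ is an edge cut. The walk $\hat W'$ uses edges of $F$ an odd number of times. So its ends are on different sides of this cut, all of whose edges are incident with $\hat Y$.
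\end{proof}

\subsection{Uncrossing}\label{sub:nest}

Two separations are \emph{nested} if a side of one is disjoint from a side of the other. Otherwise they \emph{cross}.

\begin{lem}\label{far}
If $\partial A$ and $\partial C$ have diameter at most $2u$ and distance more than $u$ from each other, then $\{A,\bar A\}$ and $\{C,\bar C\}$ are nested.
\end{lem}

\begin{proof}
The set $N_u(\partial A)$ is connected and avoids $\partial C$. So all edges at $\partial A$ are in one side of $\{C,\bar C\}$, say $\bar C$. Likewise all edges at $\partial C$ are in $\bar A$, say. Then no vertex is incident both with an edge in $A\cap C$ and with an edge outside it. As $X$ is connected, $A\cap C$ is empty.
\end{proof}

\begin{lem}\label{push}
If $\{C,\bar C\}$ is good and $\{A,\bar A\}$ crosses it, then one of the sets $A'=A\cup C$ and $A'=A\sm C$ satisfies $|\partial A'|\leq|\partial A|$.
\end{lem}

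\begin{proof}
Take a witness for $\partial C$ in $V(C)$. Its members intersect pairwise, so one of $V(A)$ and $V(\bar A)$ meets them all. Since $A\sm C$ is the complement of $\bar A\cup C$, we may assume that $V(A)$ does, and we put $A'=A\cup C$. By Observation~\ref{menger} there are $|\partial C|$ disjoint paths from $\partial C$ to $V(A)$ inside $V(C)$.

A vertex of $\partial A'\sm\partial A$ lies in $\partial C\sm V(A)$. The first vertex of its path in $V(A)$ lies in $\partial A$ and in $V(C)\sm\partial C$, and hence in $\partial A\sm\partial A'$. As the paths are disjoint, the inequality follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
For each $j$, let $\Ncal_j$ be a maximal set of pairwise nested good separations of $X_j$ that is invariant under the deck group.

The graph $X_j$ is connected and locally finite, so a finite set is the separator of only finitely many separations. Hence only finitely many members of $\Ncal_j$ have a separator that meets a given finite set. In particular, only finitely many members put two given edges on different sides. By the standard construction of a tree from a nested set \cite{Dun}, there are a tree $Q$ and a map $E(X_j)\to V(Q)$ such that the edges of $Q$ correspond bijectively to the members of $\Ncal_j$ and induce them, and the deck group acts on $Q$ compatibly.

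Let $Q_v$ be the smallest subtree that contains the images of the edges at $v$. This defines an invariant tree-decomposition $\Qcal^j$. The edge for $\{A,\bar A\}$ has adhesion set $\partial A$, and the unions of the bags on its two sides are $V(A)$ and $V(\bar A)$. So $\Qcal^j$ is anchored.

Let $W$ be a walk whose ends have distance at least $30u_K$. By Lemma~\ref{exists} there is a least $j\leq K$ for which $W$ has a $j$-cut $(y,Y,W')$. Write $u=u_j$, and let $\hat W$ be any lift of $W$ to $X_j$. Every bag of $\Qcal^j$ lies on one side of each member of $\Ncal_j$. So it suffices to show that some member divides $\hat W$. Suppose that none does.

Apply Lemma~\ref{lift} with the ball whose lift of $W'$ is the corresponding subwalk of $\hat W$. Let $\hat y$ be the centre of this ball, and let $a$ and $b$ be the ends of that subwalk. Then $a$ and $b$ have distance at least $3u$ from $N_{4u}(\hat y)$. Consider the separations $\{A,\bar A\}$ such that
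\begin{enumerate}
\item[(i)] $|\partial A|\leq j$ and $\partial A\se N_{4u}(\hat y)$;
\item[(ii)] all edges at $a$ are in $A$, and all edges at $b$ are in $\bar A$;
\item[(iii)] every member of $\Ncal_j$ that crosses $\{A,\bar A\}$ has its separator in $N_{4u}(\hat y)$.
\end{enumerate}
Such a separation exists: let $A$ be the set of edges with an end in the component of $X_j-\hat Y$ that contains $a$. Then $\partial A\se\hat Y\se N_u(\hat y)$, and (iii) follows from Lemma~\ref{far}. By (iii), each of these separations crosses only finitely many members of $\Ncal_j$. Choose one that crosses as few as possible.

\begin{sublem}
The separation $\{A,\bar A\}$ crosses no member of $\Ncal_j$.
\end{sublem}

\begin{proof}
Suppose that it crosses $\{C,\bar C\}\in\Ncal_j$. By (iii), the vertices $a$ and $b$ have distance at least $3u$ from $\partial C$. As $\{C,\bar C\}$ does not divide $\hat W$, we can name its sides so that $a,b\notin V(C)$. The set $A'$ from Lemma~\ref{push} then satisfies (ii). It satisfies (i) because $\partial A'\se\partial A\cup\partial C$.

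A separation that is nested with both $\{A,\bar A\}$ and $\{C,\bar C\}$ has a side that is contained in a side of each of them, since these two cross. That side is contained in $A'$ or in its complement. Hence every member of $\Ncal_j$ that crosses $\{A',\bar A'\}$ also crosses $\{A,\bar A\}$, which gives (iii). But $\{C,\bar C\}$ does not cross $\{A',\bar A'\}$. This contradicts the choice of $A$.
\end{proof}

By (i) and (ii), the separation $\{A,\bar A\}$ divides $\hat W$. So it is good by Lemma~\ref{good}. Its translates under the deck group are nested with all members of the invariant set $\Ncal_j$, and by (C1) and Lemma~\ref{far} they are nested with each other. By maximality, $\{A,\bar A\}$ is in $\Ncal_j$. This contradicts the assumption that no member divides $\hat W$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{No exact characterisation beyond width two}

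In this section we prove Theorem~\ref{negative}. We colour the tetrahedra of a triangulation of $\mathbb R^3$ red and blue so that each colour provides a decomposition of width three. Then we divide by a group that exchanges the colours.

\subsection{A coloured triangulation}

Call a point of $\mathbb Z^3$ even or odd according to the sum of its coordinates. Divide each unit cube into five tetrahedra: a \emph{central} one, spanned by its four even vertices, and four \emph{corner} tetrahedra. The corner tetrahedra have the form
\[
\Delta(o,\varepsilon)=\{o,\ o+\varepsilon_1e_1,\ o+\varepsilon_2e_2,\ o+\varepsilon_3e_3\}
\]
with $o$ odd and $\varepsilon\in\{\pm1\}^3$. The product $\varepsilon_1\varepsilon_2\varepsilon_3$ is the same for the four corner tetrahedra of a cube. We call it the \emph{sign} of the cube and of its five tetrahedra. Cubes that share a square have opposite signs.

Let $\sigma(t)=1$ for $t\equiv0,1\pmod 4$ and $\sigma(t)=-1$ otherwise. For an odd point $o=(x,y,z)$ put
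\[
s(o)=\bigl(-1,\ \sigma(y+z),\ -\sigma(y+z)\bigr).
\]
Colour a central tetrahedron red if it is negative. Colour $\Delta(o,\varepsilon)$ red if $\varepsilon$ agrees with $s(o)$ in at least two coordinates. All other tetrahedra are blue. So the red tetrahedra at $o$ are the positive tetrahedron $\Delta(o,s(o))$ and its three negative neighbours at $o$. Let $H$ be the graph on the red tetrahedra in which two are adjacent if they share a triangle.

\begin{lem}\label{colour}
\begin{enumerate}
\item Around every edge, the red tetrahedra form a non-empty proper interval of the cyclic order.
\item For every vertex $v$, the red tetrahedra containing $v$ induce a tree $H_v$ in $H$.
\end{enumerate}
\end{lem}

\begin{proof}
An edge parallel to an axis lies in four corner tetrahedra, of which one or three are red. Around a diagonal edge there are two routes from the red central tetrahedron to the blue one. Each passes through a negative and then a positive corner tetrahedron at the same odd vertex. If the positive one is red, then so is the negative one. This proves (1).

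For odd $v$, the graph $H_v$ is a star. Let $v$ be even. It lies in four red central tetrahedra. Each of its six neighbours $o=v+\eta e_i$, where $\eta=\pm1$, lies in two of their four cubes. In this way the neighbours correspond to the edges of a $K_4$, and opposite neighbours correspond to disjoint edges.

Call $o$ \emph{active} if $s_i(o)=-\eta$. If $o$ is active, then three red corner tetrahedra at $o$ contain $v$, and they form a path that joins the two corresponding central tetrahedra. Otherwise there is just one, and it is a leaf attached to a red central tetrahedron. So we must show that the active neighbours form a spanning tree of $K_4$.

Exactly one of $v\pm e_1$ is active. Let $t$ be the sum of the last two coordinates of $v$, and note that $\sigma(t+\eta)=\eta\,\sigma(t+1)$. If $\sigma(t+1)=-1$, then both of $v\pm e_2$ are active and neither of $v\pm e_3$ is. If $\sigma(t+1)=1$, it is the other way round. So the active neighbours form a perfect matching of $K_4$ plus one further edge, which is a spanning path.
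\end{proof}

Let $\Sigma$ be the set of triangles that lie between a red and a blue tetrahedron. By Lemma~\ref{colour}(1), every edge is in exactly two triangles of $\Sigma$.

Put $b=\lfloor r/4\rfloor$. As $r\geq8$, we have $4b\leq r<6b$. Take the 1-skeleton of the triangulation, and join the barycentre of each triangle of $\Sigma$ to its three corners by \emph{spokes}. Replace every original edge by a path of length $2b$ and every spoke by a path of length $b$. Call the resulting graph $\tilde G$. The spokes divide each triangle of $\Sigma$ into three \emph{faces}. Each face is bounded by a cycle of length $4b\leq r$, and every edge of $\tilde G$ lies on exactly two faces.

\begin{lem}\label{three}
The graph $\tilde G$ has a decomposition of locality $r$ and width three.
\end{lem}

\begin{proof}
Start with $H$, taking the red tetrahedra as bags. For each triangle of $\Sigma$, attach a leaf to its red tetrahedron, whose bag consists of the three corners and the barycentre. For each subdivided edge $w_0\dots w_m$, attach a path with bags $\{w_{i-1},w_i,w_m\}$, for $1\leq i<m$, to a node whose bag contains $w_0$ and $w_m$. By Lemma~\ref{colour} this is a decomposition of width three. We have only attached trees to $H$, and only points of $\mathbb Z^3$ occur in the bags of $H$.

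Distinct points of $\mathbb Z^3$ have distance at least $2b$ in $\tilde G$. So a cycle of length at most $r$ contains just two of them, $v$ and $w$, and these span an edge of the triangulation. By Lemma~\ref{colour}, the graphs $H_v$ and $H_w$ are trees and $H_v\cap H_w$ is a path. So $H_v\cup H_w$ is a tree, and the locality is $r$.
\end{proof}

\subsection{Exchanging the colours}

Choose $N>10n$ with $N\equiv2\pmod4$. Let $\Phi$ be the group generated by the glide reflection $g(x,y,z)=(-x,y+N,z)$ and the translations by $2Ne_1$ and $2Ne_3$. We use the maximum norm on $\mathbb R^3$. Every non-trivial element of $\Phi$ moves every point by at least $N$.

The two translations preserve the colours. The map $g$ exchanges them: it reverses the signs of the cubes, and $s(go)=-As(o)$, where $A$ is the linear part of $g$. So $\Phi$ preserves $\Sigma$ and $\tilde G$. Let $M=\mathbb R^3/\Phi$, and let $G=\tilde G/\Phi$, which is a finite graph.

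\begin{lem}\label{nonzero}
The 2-cycle $\Sigma/\Phi$ is non-zero in $H_2(M;\mathbb F_2)$.
\end{lem}

\begin{proof}
Otherwise $\Sigma$ is the boundary of a $\Phi$-invariant set of tetrahedra. The only sets with boundary $\Sigma$ are the two colour classes, and $g$ exchanges them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
Balls of $G$ of radius $n$ are isomorphic to subgraphs of $\tilde G$. So (1) follows from Lemma~\ref{three}.

For (2), suppose that $G$ has a decomposition $\Hcal$ of width at most $n$ that satisfies $(*)$. Call two vertices close if they lie on a common face, and split $\Hcal$. By Observation~\ref{split}, the trace of every face boundary still uses each edge an even number of times. Now every bag has diameter at most $n$ in $M$.

Place each node $h$ at some vertex of its bag. For up to three points of $M$ at mutual distance at most $2n$, square brackets denote the straight simplex that they span, with its vertices listed in some fixed order. All chains are taken over $\mathbb F_2$. For a face $F$ with boundary cycle $C$, and a vertex $v$ of $C$, let $P(v,C)$ be the path in $H_v$ used by the trace of $C$. Regard $F$ as a 2-chain with boundary $C$, and put
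\[
z_F=F+\sum_{vw\in E(C)}[v,w,h(vw)]+\sum_{v\in V(C)}\ \sum_{hh'\in E(P(v,C))}[v,h,h'].
\]
The boundary of $z_F$ is the sum of the segments $[h,h']$ along the trace of $C$, which is zero. Moreover, $z_F$ lies within distance $n+1$ of a vertex of $C$, and hence in a cube embedded in $M$. So $z_F$ is null-homologous.

Now sum over all faces. Each term $[v,w,h(vw)]$ occurs twice. The term for a vertex $v$ and an edge $hh'$ of $H_v$ occurs once for every face at $v$ whose two edges at $v$ have their nodes in different components of $H_v-hh'$. Every edge at $v$ lies on exactly two faces, so the number of such faces is even. Hence $\sum_F z_F=\sum_F F$, and $\Sigma/\Phi$ is null-homologous. This contradicts Lemma~\ref{nonzero}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} turns the excluded minors for tree-width at most $k$ into local obstructions. For width three these are $K_5$, the octahedron, the Wagner graph and the pentagonal prism \cite{APC}. A graph in which no ball of radius $c(3)r$ has one of these four minors has a decomposition of locality $r$ and width at most three. A graph in which some ball of radius less than $r/2$ has one of them has no such decomposition. By Theorem~\ref{negative}, no other choice of obstructions of bounded diameter closes this gap.

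The proof of Theorem~\ref{negative} needs only $4b\leq r<6b$, so it also covers $r=4$ and $r=5$. We have not treated $r\in\{3,6,7\}$.

We have not determined the optimal factor in Theorem~\ref{main}. It is at most exponential in $k$, and at least linear by Example~\ref{linear}. Our proof uses a new scale for each possible size of a separator.

\begin{oque}
Does Theorem~\ref{main} hold with $c(k)$ polynomial, or even linear, in $k$?
\end{oque}

\end{document}
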